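\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ten}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\stackrel{_\sim}{\rightarrow}}
\newcommand{\lid}{\varinjlim}
\newcommand{\lii}{\varprojlim}
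\newcommand{\on}{\mbox{ \rm on }}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\can}{\operatorname{can}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Cyclic homology without quasi-compactness]
{On the Cyclic Homology of Schemes\\ which are not Quasi-Compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller proved that the mixed complex of a quasi-compact separated scheme
over a field $k$ agrees with that of its category of perfect complexes,
with or without supports. We show that his theorem extends to all locally
noetherian $k$-schemes if and only if $\Om^1_{k/\Z}=0$, and to all those of
finite dimension if and only if $\Om^1_{k/\Z}$ is finite-dimensional. Over
every field, we characterize the schemes locally of finite type for which
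it holds, and we show that it fails for general schemes. Along the way, we
extend Thomason--Trobaugh's localization and descent theorems to locally
noetherian schemes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem.}
Let $X$ be a scheme over a field $k$ and $Z\subset X$ a closed subset. Write
$\per(X\on Z)$ for the differential graded category of the perfect complexes
which are acyclic outside $Z$. Perfectness is a local condition, so these
complexes need not be bounded. In \cite[4.2, 4.3]{Keller98}, Keller
constructed a trace morphism
\[
\tau_Z : M(\per(X\on Z)) \ra \RG_Z(X,M(\co_X))
\]
from the mixed complex of this category to the hypercohomology of the
sheafified mixed complex of $\co_X$. We write $\tau$ for $\tau_X$. The trace
is defined for every scheme. Keller's main theorem \cite[5.2]{Keller98}
states that it is invertible when $X$ is quasi-compact and separated and
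$X\setminus Z$ is quasi-compact. Our purpose is to remove the hypothesis of
quasi-compactness.

An open subset is {\em retrocompact} if its intersection with every
quasi-compact open subset is quasi-compact. Let us say that $X$
{\em satisfies agreement} if $\tau_Z$ is invertible whenever $X\setminus Z$
is retrocompact. We work with a class of schemes which we call
{\em layered} (\ref{layered}). It contains all locally noetherian schemes and
all quasi-separated schemes covered by countably many open affines. The
answer turns out to depend on the space $\Om_k=\Om^1_{k/\Z}$ of absolute
differentials of the ground field. For a layered scheme $X$, we prove the
following (Theorem \ref{main}).
\begin{itemize}
\item[a)] If $\Om_k=0$, i.e.\ if $k$ is algebraic over $\Q$ or perfect of
positive characteristic, then $X$ satisfies agreement.
\item[b)] If $\Om_k$ has finite dimension $n$, then $\tau_Z$ is invertible if
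and only if $n$ Kodaira--Spencer operators act locally nilpotently on the
homology of its target. This is always so if $X$ has finite Krull dimension.
\item[c)] If $\Om_k$ has infinite dimension (e.g.\ if $k=\mathbf{C}$) and $X$
is locally of finite type over $k$, or locally noetherian of finite
dimension, then $X$ satisfies agreement if and only if it is quasi-compact.
\end{itemize}
For $n\geq 1$, the condition in b) fails for a suitable sum of projective
schemes (\ref{kodairaexample}). Thus a) holds for no other fields. Nor can
one allow arbitrary schemes: over every field, $\tau$ fails to be invertible
for some quasi-compact scheme and for some separated scheme, both of
dimension zero (\ref{nonlayered}). We do not classify the non-layered schemes
which satisfy agreement.

\subsection{Motivation.}
Many natural schemes are only locally of finite type: Hilbert and Picard
schemes, or the infinite trees of rational curves which uniformize
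degenerate curves. The Hilbert scheme of points of a surface is not even
finite-dimensional. One would like to know whether their cyclic homology is
still an invariant of the category of perfect complexes.

The target of $\tau$ takes increasing unions of open subsets to inverse
limits. So the question is whether Hochschild homology commutes with certain
inverse limits of categories, and there is no formal reason for this.
For instance, the algebra $\Q^\N$ has $HH_1\neq 0$. The simplest case of our
theorem is that of a countably infinite sum of points: the Hochschild complex
of the category $(\per k)^\N$ is quasi-isomorphic to $k^\N$ via $\tau$ for
$k=\Q$, but not for $k=\mathbf{C}$.

\subsection{Earlier work.}
Keller's proof is a Mayer--Vietoris induction based on the localization
theorem of Thomason--Trobaugh \cite{TT}. It carries over to quasi-compact
quasi-separated schemes. Blumberg--Mandell \cite{BM} proved the analogous
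comparison for topological Hochschild homology, and descent is now known for
all localizing invariants of quasi-compact quasi-separated spectral
algebraic spaces \cite[App.~A]{CMNN}. These arguments use finite covers.

The closest result without quasi-compactness that we know of is
C\'ordova Fedeli's theorem \cite{Cordova} that $THH$ commutes with products
of additive categories. Efimov \cite[7.19]{Efimov} deduced the same for
Hochschild homology over a ring $k$ which is almost perfect over $THH(k)$.
This is essentially the case of a sum of affine schemes, without supports,
and Efimov's hypothesis corresponds to the finiteness of $\dim\Om_k$.

\subsection{The method.}
In $K$-theory, inverse limits are better behaved. Kasprowski--Winges
\cite{KW}, extending a theorem of Carlsson, showed that $K$-theory commutes
with products, and Ko \cite{Ko} showed that it commutes with limits of towers
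of localizations. We combine these results to extend Thomason--Trobaugh's
theorems to layered schemes (\ref{flabby}).

We then use the theorem of Dundas--McCarthy \cite{DM}, which expresses $THH$
as a direct limit of relative $K$-theories of trivial extensions. As far as
we know, its use for product formulas goes back to \cite{Cordova}. The
difficulty is to exchange this direct limit with the inverse limit over the
open subsets. The usual connectivity estimates do not suffice when the
cohomological dimension is unbounded. Instead, we decompose the relative
$K$-theories by weights (cf.\ \cite{LM}). By a computation of Euler classes,
the direct system is uniformly nilpotent in all weights other than $1$ and
the characteristic $p$ (\ref{nilpotence}). The weight $p$ contributes a
correction term to $THH(\per X)$, which we determine (\ref{square}).
B\"okstedt's periodicity class acts invertibly on it, so that it disappears
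in Hochschild homology. This proves agreement over the prime field, and the
rest follows by a study of the change of ground field.

\subsection{Organization of the article.}
Section 2 introduces layered schemes and rewrites the trace as a map to an
inverse limit. Section 3 treats $K$-theory and section 4 topological
Hochschild homology. Section 5 contains the main theorem, the counterexamples
and the end of the proof. In the two appendices, we prove known facts about
localizations and about stable $K$-theory in the form in which we use them.

\section{Homology theories for layered schemes}

In this section, we define layered schemes and show that the global sections
of a sheaf on such a scheme are obtained from its sections over quasi-compact
open subsets by products, fiber products and one countable inverse limit.

We use the language of $\infty$-categories \cite{HA}. Limits, colimits and
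tensor products are derived. Gradings are homological, and a complex or
spectrum is {\em $c$-connective} if its homology, resp.\ homotopy, vanishes
in degrees $<c$. A {\em stable category} is a small idempotent complete
stable $\infty$-category. An exact functor $q:\cb\ra\cd$ between stable
categories is a {\em Karoubi localization} if $\cb/\ker q\ra\cd$ is fully
faithful and each object of $\cd$ is a direct factor of an object in the
image. Non-connective $K$-theory, $THH$ and the Hochschild complex $HH(?/k)$
are {\em localizing invariants}: they take $\ker q\ra\cb\ra\cd$ to a triangle
\cite{Keller99}, \cite{BM}, \cite{BGT}. All three commute with filtered
colimits.

\subsection{Layered schemes.}
\label{layered}
A scheme $X$ is {\em layered} if it is quasi-separated and is the union of a
sequence of retrocompact open subsets
\[
\emptyset=X_0\subset X_1\subset X_2\subset\ldots
\]
such that each space $X_n\setminus X_{n-1}$ is a topological sum of
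quasi-compact spaces. We call these the {\em pieces}. They may be uncountable
in number. A quasi-compact open subset $V$ meets only finitely many pieces,
since it lies in some $X_N$ and each $V\cap(X_n\setminus X_{n-1})$ is
quasi-compact.

Sums of layered schemes are layered. A quasi-separated scheme covered by open
affines $V_1,V_2,\ldots$ is layered: take $X_n=V_1\cup\ldots\cup V_n$.

\begin{lemma} Every locally noetherian scheme is layered.
\end{lemma}

\begin{proof}
Such a scheme is quasi-separated and all its open subsets are retrocompact.
Choose a well-ordered cover by open affines $V_\alpha$. The intersection of
$V_\alpha$ with $\bigcup_{\beta<\alpha}V_\beta$ is quasi-compact. So it is
covered by the $V_\beta$, $\beta\in I_\alpha$, for a finite set $I_\alpha$ of
indices less than $\alpha$. Define positive integers recursively by
\[
h(\alpha)=1+\max\{h(\beta)\mid\beta\in I_\alpha\},
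\]
where $\max\emptyset=0$. Let $X_n$ be the union of the $V_\alpha$ with
$h(\alpha)\leq n$. If $\beta<\alpha$ and $h(\alpha)=n$, then
$V_\alpha\cap V_\beta\subset X_{n-1}$. Hence $X_n\setminus X_{n-1}$ is the
topological sum of the quasi-compact spaces $V_\alpha\setminus X_{n-1}$ with
$h(\alpha)=n$.
\end{proof}

\subsection{Sheaves.}
\label{sheaves}
Let $X$ be layered. The letters $V$ and $W$ will always denote quasi-compact
open subsets of $X$. A presheaf $G$ with values in a complete
$\infty$-category is a {\em sheaf} if $G(\emptyset)$ is final, if
\[
G(U\cup U')\iso G(U)\times_{G(U\cap U')}G(U')
\]
for all open $U$ and $U'$, and if $G$ takes directed unions to limits.
Suppose that $G$ is only defined on quasi-compact open subsets and satisfies
the first two conditions. We then say that $G$ has the {\em Mayer--Vietoris
property}. In this case, $U\mapsto\lii_{V\subset U}G(V)$ is the unique sheaf
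extending $G$. Indeed, if $V\subset U$ and $V'\subset U'$ vary, then
$V\cup V'$ and $V\cap V'$ are cofinal among the quasi-compact open subsets of
$U\cup U'$ and $U\cap U'$.

Fix $n\geq 1$ and let $Q_i$, $i\in I$, be the pieces of
$X_n\setminus X_{n-1}$. The set $Q_i\cup X_{n-1}$ is open. So we can choose a
quasi-compact open $V_i$ with $Q_i\subset V_i\subset Q_i\cup X_{n-1}$.

\begin{lemma} Let $U\supset X_{n-1}$ be retrocompact and open, and put
$W_i=V_i\cap U$. For each sheaf $G$, the following square is cartesian
\[
\begin{CD}
G(U\cup X_n) @>>> \prod_i G(V_i)\\
@VVV @VVV\\
G(U) @>>> \prod_i G(W_i).
\end{CD}
\]
\end{lemma}

\begin{proof}
We have $V_i\cap V_j\subset U$ for $i\neq j$. So by induction, the analogous
square for $U\cup\bigcup_{i\in J}V_i$ is cartesian for each finite
$J\subset I$. Now pass to the limit over $J$.
\end{proof}

\subsection{A vanishing lemma.}
\label{vanishing}
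From now on, $Z\subset X$ denotes a closed subset with retrocompact
complement.

\begin{lemma} Suppose that $X$ is layered of Krull dimension at most $d$. If
$A$ is a $0$-connective complex of abelian sheaves, then $\RG_Z(X,A)$ is
$(-d-3)$-connective.
\end{lemma}

\begin{proof}
Each $V$ is a spectral space of dimension at most $d$, hence of cohomological
dimension at most $d$ by \cite{Scheiderer}. Since the $V$ form a basis, $A$
is the limit of its truncations \cite[3.13]{Spaltenstein}, and $\RG(V,A)$ is
$(-d)$-connective. So the sheaf $G(U)=\RG_{Z\cap U}(U,A)$ takes
$(-d-1)$-connective values on quasi-compact open subsets. By Lemma
\ref{sheaves}, the fiber of $G(X_n)\ra G(X_{n-1})$ is $(-d-2)$-connective.
Hence so are all the $G(X_n)$, and their limit is $(-d-3)$-connective.
\end{proof}

\subsection{The trace as a map to an inverse limit.}
\label{tracelimit}
Let $X$ be layered over $k$. For an open subset $U$, put
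\[
\cc(U)=\per(U\on Z\cap U).
\]
We view this as a full subcategory of the derived $\infty$-category of
$\co_U$-modules; it is the quotient category of the localization pair used
in \cite{Keller98}. Then $\cc$ is a sheaf of stable categories. By
Thomason--Trobaugh's theorem \cite[5.2]{TT}, the functor $\cc(V)\ra\cc(W)$ is
a Karoubi localization for all $W\subset V$. Hence, for each localizing
invariant $E$, the presheaf $V\mapsto E(\cc(V))$ has the Mayer--Vietoris
property (\ref{lifting}).

The trace is compatible with restrictions and its target is a sheaf. It is
invertible on open affines by \cite[5.2]{Keller98}. By Mayer--Vietoris
induction, it is invertible on each separated $V$, and then on each $V$.
Thus, on the underlying complexes, $\tau_Z$ identifies with the canonical map
\begin{equation}
\label{comparison}
HH(\cc(X)/k)\ra\lii_V HH(\cc(V)/k).
\end{equation}
It is invertible in the mixed derived category if and only if
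(\ref{comparison}) is a quasi-isomorphism. We write $HH^Z_*(X)$ for the
homology of the target, and $HH_*(X)$ if $Z=X$.

\section{$K$-theory of layered schemes}

Let $X$ be a layered scheme. In \ref{flabby}, we prove the analogue of
agreement in $K$-theory. In \ref{trivial}, we apply it to trivial extensions
of the structure sheaf.

\subsection{Localization and descent.}
\label{flabby}
Call a sheaf $\cd$ of stable categories on $X$ {\em flabby} if
$\cd(V)\ra\cd(W)$ is a Karoubi localization for all quasi-compact open
$W\subset V$. The sheaf $\cc$ of \ref{tracelimit} is an example.

\begin{theorem} Let $\cd$ be a flabby sheaf on $X$.
\begin{itemize}
\item[a)] For each retrocompact open $U$, the functor $\cd(X)\ra\cd(U)$ is a
Karoubi localization.
\item[b)] The map $K(\cd(X))\ra\lii_V K(\cd(V))$ is invertible.
\end{itemize}
\end{theorem}

\begin{proof}
a) By Lemma \ref{sheaves}, the functor $\cd(U\cup X_n)\ra\cd(U\cup X_{n-1})$
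is a base change of a product of Karoubi localizations. So it is a Karoubi
localization (\ref{lifting}). These functors form a tower which starts at
$\cd(U)$ and has limit $\cd(X)$. Now apply Theorem \ref{towers}.

b) The presheaf $V\mapsto K(\cd(V))$ has the Mayer--Vietoris property. Let
$G$ be the sheaf extending it. Consider the square of Lemma \ref{sheaves} for
$\cd$ and $U=X_{n-1}$. Its image under $K$ is cartesian (\ref{lifting}), and
$K$ commutes with arbitrary products of stable categories
\cite[Thm.~1.3]{KW}. Comparing with the square for $G$, we find by induction
that $K(\cd(X_n))\ra G(X_n)$ is invertible. By Theorem \ref{towers}, we
obtain $K(\cd(X))=\lii K(\cd(X_n))=G(X)$.
\end{proof}

\subsection{Trivial extensions.}
\label{trivial}
For a finite pointed simplicial set $S$, consider the pointed monoid
$S^0\vee S$ in which the product of any two elements of $S$ is the base
point. Its suspension spectrum $R_S$ is the trivial square-zero extension of
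the sphere spectrum by $\Sigma^\infty S$. For a stable category $\cd$, we
write $\cd\ten R_S$ for $\cd\ten\per(R_S)$ and $\tK(\cd,S)$ for the fiber of
$K(\cd\ten R_S)\ra K(\cd)$.

Let $F$ be a homotopy functor from finite pointed simplicial sets to spectra
with $F(*)=0$. The square defining the suspension of $S$ yields a map
$F(S)\ra\Om F(\Sigma S)$, adjoint to the assembly map
$S^1\wedge F(S)\ra F(S^1\wedge S)$. We put
\[
\partial F=\lid_m \Om^m F(S^m).
\]

\begin{proposition} The map
$\partial\tK(\cc(X),?)\ra\partial\,\lii_V\tK(\cc(V),?)$ is invertible.
\end{proposition}

\begin{proof}
The category $\Ind\cc(V)$ is the derived category of the complexes on $V$
with quasi-coherent homology supported in $Z$ \cite[6.8]{Rouquier}. These
categories have the Mayer--Vietoris property, and hence so do their
categories of $R_S$-modules. A module over $V\cup W$ is compact if and only
if its restrictions to $V$ and $W$ are compact: restriction preserves compact
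objects, and mapping spectra over $V\cup W$ are fiber products of those over
$V$, $W$ and $V\cap W$. The compact modules over $V$ form the category
$\cc(V)\ten R_S$. So $V\mapsto\cc(V)\ten R_S$ extends to a sheaf $\cc_S$. It
is flabby, since tensor products preserve Karoubi localizations. By Theorem
\ref{flabby}, the fiber $F'(S)$ of $K(\cc_S(X))\ra K(\cc(X))$ is
$\lii_V\tK(\cc(V),S)$.

It remains to compare $F'$ with $F=\tK(\cc(X),?)$. The functor
\[
\cc(X)\ten R_S\ra\cc_S(X)
\]
is fully faithful. Indeed, its source is generated by the objects coming from
$\cc(X)$, and tensoring their mapping spectra with the finite spectrum $R_S$
commutes with the limit over $V$. For $S=*$, it is an equivalence. Therefore,
in the square
\[
\begin{CD}
\cc_S(X) @>>> \cc_*(X)\\
@VVV @VVV\\
\cc_*(X) @>>> \cc_{\Sigma S}(X),
\end{CD}
\]
we may replace the last vertex with its full subcategory
$\cc(X)\ten R_{\Sigma S}$. The new square receives a map from the
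corresponding square for $\cc(X)\ten R_?$ and maps to the one above. It thus
yields a map $F'(S)\ra\Om F(\Sigma S)$ whose compositions with $F\ra F'$ on
either side are the transition maps of $F$ and $F'$. Hence
$\partial F\iso\partial F'$.
\end{proof}

\section{Topological Hochschild homology of layered schemes}

Let $\F$ be the prime field of characteristic $p\geq 0$ and $X$ a layered
scheme over $\F$. Our convention is that $\Z_{(p)}=\Q$ if $p=0$. In this
section, we compute both sides of Proposition \ref{trivial} in terms of
$THH$. The result is Theorem \ref{square}. It implies agreement over $\F$
(\ref{primefield}).

\subsection{The weight decomposition.}
\label{weights}
Let $\T$ be the circle group and $C_r$ its subgroup of order $r$. Following
Nikolaus--Scholze \cite{NS}, a cyclotomic spectrum is a spectrum $Y$ with a
$\T$-action and equivariant maps $\phi_\ell:Y\ra Y^{tC_\ell}$ for all primes
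$\ell$, where $\T/C_\ell$ is identified with $\T$. The spectrum $TC(Y)$ is
the fiber of
\begin{equation}
\label{tc}
\phi-\can: Y^{h\T}\ra\prod_\ell (Y^{tC_\ell})^{h\T}.
\end{equation}
If $Y$ is a $\Z_{(p)}$-module, the factors with $\ell\neq p$ vanish. The
functor $THH$ is symmetric monoidal from stable categories to cyclotomic
spectra, and we have the cyclotomic trace $K\ra TC\circ THH$.

The spectrum $THH(R_S)$ is the suspension spectrum of the cyclic bar
construction of the monoid $S^0\vee S$. This is the $\T$-space
$S^0\vee B(S)$, where
\[
B(S)=\bigvee_{r\geq 1}B_r(S),\qquad
B_r(S)=\T_+\wedge_{C_r}L_r(S),\qquad
L_r(S)=S^{\rho_r}\wedge S^{\wedge r},
\]
and $S^{\rho_r}=\Delta^{r-1}/\partial\Delta^{r-1}$ is the sphere of the
reduced real regular representation $\rho_r$ of $C_r$. Indeed, if $S$ is a
pointed set, the part with $r$ factors in $S$ is the cyclic set generated by
the $(r-1)$-simplices in $S^{\wedge r}$, all of whose faces are the base
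point; the general case follows by realization. The map $\phi_\ell$ is
induced by the natural homeomorphisms $B_r(S)\iso B_{\ell r}(S)^{C_\ell}$.
For these facts, see \cite[\S 7]{HM} and \cite[\S 3]{Speirs}.

Let $B''$ be the wedge of the $B_r$ with $r\notin\{1,p\}$. It is stable under
all the $\phi_\ell$. So we have a triangle of cyclotomic spectra
\[
B''\ra B\ra B',
\]
natural in $S$, where $B'=B_1$ if $p=0$ and $B'=B_1\vee B_p$ if $p>0$. We
omit $\Sigma^\infty$ from the notation. In both cases, $B_1$ is a quotient of
$B'$. For each $\T$-spectrum $Y$, we have natural identifications
\begin{equation}
\label{induced}
(Y\ten B_1(S))^{h\T}=\Sigma Y\ten S,\qquad (Y\ten B_1(S))^{tC_\ell}=0,
\end{equation}
because $B_1(S)=\T_+\wedge S$. In particular,
$\partial\,TC(Y\ten B_1)=\Sigma Y$ if $Y$ is cyclotomic.

For a stable category $\cd$, the cyclotomic trace yields a map
\begin{equation}
\label{trc}
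\tK(\cd,S)\ra TC(THH(\cd)\ten B(S)).
\end{equation}
We need two of its properties.
\begin{itemize}
\item[(1)] It is invertible for $\cd=\cc(V)$. Indeed, by the theorem of
Dundas--Goodwillie--McCarthy (\cite{DGM}, \cite[1.1.1]{Raskin}), relative
$K$-theory and relative $TC$ agree for each map of connective ring spectra
which is surjective on $\pi_0$ with nilpotent kernel. This settles the case
$\cd=\per A$ for a ring $A$. Both sides are localizing invariants of $\cd$.
So the claim follows for $\per V$ by Mayer--Vietoris induction, and then for
$\cc(V)$ by localization.
\item[(2)] For every $\cd$, the induced map
$\partial\tK(\cd,?)\ra\partial\,TC(THH(\cd)\ten B_1)=\Sigma\,THH(\cd)$ is
invertible. This is the Dundas--McCarthy theorem for stable categories
(\ref{stablek}).
\end{itemize}

\subsection{The weights other than $1$ and $p$.}
\label{nilpotence}
The following lemma involves no hypothesis of connectivity and no hypothesis
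on the indexing category.

\begin{keylemma} Let $(Y_i)$ be a small diagram of cyclotomic spectra.
Suppose that the underlying diagram of $\T$-spectra is one of modules over
$\Z_{(p)}$ with the trivial action. Then
\[
\partial\,\lii_i TC(Y_i\ten B'')=0 .
\]
\end{keylemma}

\begin{proof}
We claim that the assembly map
\[
\Z_{(p)}\ten (S^4\wedge B''(S))\ra\Z_{(p)}\ten B''(S^4\wedge S)
\]
is nullhomotopic as a map of $\Z_{(p)}$-modules with $\T$-action. In weight
$r$, it comes from the diagonal
$S^4\ra(S^4)^{\wedge r}=S^4\wedge S^{4\rho_r}$. So it is obtained from the
$C_r$-equivariant map
\[
e:\Z_{(p)}\ra\Z_{(p)}\ten S^{4\rho_r}
\]
given by $S^0\subset S^{4\rho_r}$ by tensoring with $S^4\wedge L_r(S)$ and
inducing up to $\T$. The homotopy class of $e$ is the Euler class of
$4\rho_r$ in
\[
H^*(C_r,\Z_{(p)})=\Z_{(p)}[t]/(rt),
\]
where $t$ is the first Chern class of a faithful character $\chi$. Since
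$2\rho_r=\chi\oplus\chi^2\oplus\ldots\oplus\chi^{r-1}$, we have
\[
e=\big((r-1)!\big)^2\,t^{2(r-1)}.
\]
If $r$ is composite, it is a product of two integers less than $r$, and so it
divides $((r-1)!)^2$. If $r$ is a prime other than $p$, it is invertible in
$\Z_{(p)}$. Thus $e=0$ for all $r\notin\{1,p\}$, which proves the claim.

Now consider the two additive functors
\[
N\mapsto\lii_i\,(Y_i\ten_{\Z_{(p)}}N)^{h\T},\qquad
N\mapsto\lii_i\,\prod_\ell\big((Y_i\ten_{\Z_{(p)}}N)^{tC_\ell}\big)^{h\T}
\]
on $\Z_{(p)}$-modules with $\T$-action. Let $F_1$ and $F_2$ be their
compositions with $\Z_{(p)}\ten B''(?)$. By the claim, the maps
$F_j(S)\ra\Om^4F_j(\Sigma^4S)$ vanish. Hence $\partial F_1=\partial F_2=0$.
By (\ref{tc}), the spectrum in the statement is the fiber of a map
$\partial F_1\ra\partial F_2$.
\end{proof}

\subsection{The weights $1$ and $p$.}
\label{twoweights}
Suppose that $p>0$ and write $\phi=\phi_p$.

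\begin{lemma} Let $(Y_i)$ be a diagram as in \ref{nilpotence} and
$\hat Y$ its limit in $\T$-spectra. There is an isomorphism, natural in the
diagram,
\[
\Om\,\partial\,\lii_i TC(Y_i\ten B')\iso
\hat Y\times_{\lii (Y_i^{tC_p})}\hat Y^{tC_p}.
\]
Here the fiber product is taken along $\lii\phi$ and the canonical map, and
its first projection is induced by $B'\ra B_1$.
\end{lemma}

\begin{proof}
Let $Y$ be any $\T$-spectrum. The finite $C_p$-complex $B_p(S)$ is obtained
from its fixed point set $B_1(S)$ by attaching free cells. So the natural map
\[
\lambda: Y^{tC_p}\ten B_1(S)\ra (Y\ten B_p(S))^{tC_p}
\]
is invertible. Using $\lambda$ and (\ref{induced}), we identify
$((Y\ten B_p(S^m))^{tC_p})^{h\T}$ with $\Sigma^{m+1}Y^{tC_p}$. Then $\can$
yields maps
\[
c_m: N_m(Y)=\Om^{m+1}(Y\ten B_p(S^m))^{h\T}\ra Y^{tC_p},
\]
natural in the $\T$-spectrum $Y$ and compatible as $m$ varies. The functor
$N_m$ commutes with limits, since $B_p(S^m)$ is a finite complex.

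The fiber of $\can$ is the spectrum of homotopy fixed points of $\T/C_p$ on
\[
(Y\ten B_p(S^m))_{hC_p}=(\T/C_p)_+\ten(Y\ten L_p(S^m))_{hC_p}.
\]
So the fiber of $c_m$ is $(Y\ten\Sigma^{-m}L_p(S^m))_{hC_p}$. Now
$\Sigma^{-m}L_p(S^m)$ is a sphere of dimension $(p-1)(m+1)$. The direct limit
of these spheres vanishes, and homotopy orbits commute with colimits. Hence
\begin{equation}
\label{tate}
\lid_m N_m(Y)\iso Y^{tC_p}.
\end{equation}

Now let $Y$ be one of the $Y_i$. The Frobenius of $Y\ten B'$ is
$\lambda\circ(\phi\ten 1)$ on $Y\ten B_1$ and is zero on $Y\ten B_p$. So
(\ref{tc}) and (\ref{induced}) yield
\[
\Om^{m+1}TC(Y\ten B'(S^m))=Y\times_{Y^{tC_p}}N_m(Y),
\]
where the two maps are $\phi$ and $c_m$. The limit over $i$ is the fiber
product of $\hat Y$ and $N_m(\hat Y)$ over $\lii (Y_i^{tC_p})$. By the
naturality of $c_m$, the map from $N_m(\hat Y)$ factors through
$\hat Y^{tC_p}$. We conclude by passing to the direct limit over $m$ and
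applying (\ref{tate}) to $\hat Y$.
\end{proof}

\subsection{The computation.}
\label{square}
Put $T=THH(\cc(X))$ and $T_V=THH(\cc(V))$, and let $\hat T$ be the limit of
the $\T$-spectra $T_V$.

\begin{theorem} If $p=0$, the map $T\ra\hat T$ is invertible. If $p>0$, the
square
\[
\begin{CD}
T @>>> \hat T^{tC_p}\\
@VVV @VVV\\
\hat T @>>> \lii_V (T_V^{tC_p}),
\end{CD}
\]
whose horizontal maps are induced by the Frobenius maps of $T$ and of the
$T_V$, is cartesian.
\end{theorem}

\begin{proof}
The spectra $T$ and $T_V$ are compatibly modules over $THH(\F)$. There is a
$\T$-equivariant map of $E_\infty$-rings $\Z_{(p)}\ra THH(\F)$, with the
trivial action on the source. This is clear for $p=0$, and for $p>0$ it is
shown in \cite[IV.4]{NS}. So \ref{nilpotence} and \ref{twoweights} apply.
From (\ref{trc}), we obtain a commutative square
\[
\begin{CD}
\partial\tK(\cc(X),?) @>>> \partial\,TC(T\ten B')\\
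@VVV @VVV\\
\partial\,\lii_V\tK(\cc(V),?) @>>> \partial\,\lii_V TC(T_V\ten B').
\end{CD}
\]
The left arrow is invertible by Proposition \ref{trivial}. The bottom arrow
is invertible by \ref{weights} (1) and the key lemma. Next, the projection
\[
\partial\,TC(T\ten B')\ra\partial\,TC(T\ten B_1)=\Sigma T
\]
is invertible: this is trivial for $p=0$, and for $p>0$ it is Lemma
\ref{twoweights} for the diagram reduced to $T$. So the top arrow is
invertible by \ref{weights} (2). Hence the right arrow is invertible. If
$p=0$, it is the suspension of $T\ra\hat T$. If $p>0$, Lemma
\ref{twoweights} identifies it with the suspension of
\[
T=T\times_{T^{tC_p}}T^{tC_p}\ra
\hat T\times_{\lii (T_V^{tC_p})}\hat T^{tC_p}.\qedhere
\]
\end{proof}

\subsection{Agreement over the prime field.}
\label{primefield}

\begin{corollary} The map $HH(\cc(X)/\F)\ra\lii_V HH(\cc(V)/\F)$ is
invertible.
\end{corollary}

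\begin{proof}
For each $\F$-linear stable category $\cd$, we have
$HH(\cd/\F)=THH(\cd)\ten_{THH(\F)}\F$. If $p=0$, then $THH(\F)=\F$ and we are
done. Suppose that $p>0$. By B\"okstedt's theorem, $\pi_*THH(\F)=\F[\sigma]$
with $\sigma$ of degree $2$. Moreover, $\phi(\sigma)$ is a unit of
$\pi_*(THH(\F)^{tC_p})$; see \cite[IV.4]{NS} or \cite[6.2]{BMS}. Thus
$HH(\cd/\F)$ is the cone of $\sigma$ on $THH(\cd)$, and forming this cone
commutes with limits.

Since $T$ and the $T_V$ are $THH(\F)$-modules in cyclotomic spectra, the
square of Theorem \ref{square} is one of $THH(\F)$-modules. Its right column
is obtained from $THH(\F)^{tC_p}$-modules by restriction along $\phi$. So the
cone of $\sigma$ vanishes on both terms of that column. As the square is
cartesian, $T\ra\hat T$ induces an isomorphism between the cones of $\sigma$.
\end{proof}

\section{The main theorem, counterexamples, proof}

Let $k$ be a field with prime field $\F$. In \ref{change}, we describe the
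cone of the trace in terms of the change of ground field from $\F$ to $k$.
The main theorem is stated in \ref{main}. The examples of
\ref{kodairaexample} and \ref{nonlayered} show that its hypotheses cannot be
omitted. The proofs are completed in \ref{prooffinite} to
\ref{proofcorollary}.

\subsection{Change of ground field.}
\label{change}
Put $\La=HH(k/\F)$. This is an augmented $E_\infty$-algebra over $k$. Since
$\F$ is perfect, $k$ is a filtered colimit of smooth $\F$-algebras. So by the
Hochschild--Kostant--Rosenberg theorem \cite[3.4.4]{Loday}, $H_*\La$ is the
exterior algebra $\Om_k^*$ on $\Om_k$. For a $k$-linear stable category
$\cd$, a termwise comparison of the Hochschild complexes gives
\[
HH(\cd/k)=HH(\cd/\F)\ten_\La k .
\]
Let $X$ be layered over $k$ and put $H_V=HH(\cc(V)/\F)$. For a $\La$-module
$N$, let $\Phi(N)$ be the cone of the canonical map
\[
(\lii_V H_V)\ten_\La N\ra\lii_V\,(H_V\ten_\La N).
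\]
The functor $\Phi$ is exact and $\Phi(\La)=0$. By Corollary
\ref{primefield} and (\ref{comparison}), {\em the cone of $\tau_Z$ is
$\Phi(k)$.}

Now suppose that $\Om_k$ has a finite basis $da_1,\ldots,da_n$. Put
$\La_i=k\ten_{\F[x]}HH(\F[x]/\F)$, where $x$ maps to $a_i$. Then
$H_*\La_i=k\oplus k\,da_i$, and the canonical map
\[
\La_1\ten_k\ldots\ten_k\La_n\ra\La
\]
is an isomorphism of augmented algebras. We have triangles of
$\La_i$-modules
\[
k[1]\ra\La_i\ra k\xrightarrow{u_i}k[2].
\]
Writing $k=k\ten_k\ldots\ten_k k$ and letting $u_i$ act on the $i$th factor,
we view $u_i$ as a morphism of $\La$-modules. It induces an operator of
degree $-2$ on $HH(\cd/k)$, natural in $\cd$, and hence one on $HH^Z_*(X)$.
We call $u_1,\ldots,u_n$ the {\em Kodaira--Spencer operators}; the name is
explained in \ref{kodairaexample}. An operator is {\em locally nilpotent} if
each element is annihilated by one of its powers.

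\subsection{The main theorem.}
\label{main}

\begin{theorem} Let $X$ be a layered scheme over a field $k$, for example a
locally noetherian one. Let $Z$ be a closed subset with retrocompact
complement.
\begin{itemize}
\item[a)] If $\Om_k=0$, the trace morphism
\[
\tau_Z: M(\per(X\on Z))\ra\RG_Z(X,M(\co_X))
\]
is invertible.
\item[b)] If $\Om_k$ has finite dimension $n$, then $\tau_Z$ is invertible if
and only if $u_1,\ldots,u_n$ are locally nilpotent on $HH^Z_*(X)$. This holds
whenever $X$ has finite Krull dimension.
\item[c)] Suppose that $\Om_k$ has infinite dimension and that $X$ is locally
of finite type over $k$, or locally noetherian of finite dimension. Then $X$
satisfies agreement if and only if it is quasi-compact.
\end{itemize}
\end{theorem}

When $\tau$ is invertible, it identifies the Hochschild, cyclic, negative
cyclic and periodic cyclic homology of $\per X$ with the corresponding mixed
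theories of $X$ defined in \cite[2.2]{Keller98}. As in \cite[2.1]{Keller98},
let $HC_*(X)$ denote Loday's cyclic homology, the hypercohomology of the
sheafified cyclic bicomplex.

\begin{corollary} If $\Om_k$ is finite-dimensional and $X$ is layered of
finite Krull dimension, there is a canonical isomorphism
\[
HC_*(\per X)\iso HC_*(X).
\]
\end{corollary}

\subsection{An example of infinite dimension.}
\label{kodairaexample}
Together with parts a) and c) of the theorem, the following proposition shows
that agreement holds for all locally noetherian $k$-schemes if and only if
$\Om_k=0$.

\begin{proposition} If $\Om_k$ has finite dimension $n\geq 1$, there is a
countable sum $X$ of regular projective $k$-schemes for which $\tau$ is not
invertible.
\end{proposition}

\begin{proof}
Put $u=u_1$ and $a=a_1$. For each $m\geq 1$, we will find a regular
projective $k$-scheme $P_m$, an integer $e_m\geq 0$ and a class
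$x_m\in HH_{e_m}(P_m)$ with $u^mx_m\neq 0$. Granting this, choose an abelian
variety $A_m$ of dimension $e_m$ over $\F$ and a non-zero class $y_m$ in
$HH_{-e_m}(A_m/\F)=H^{e_m}(A_m,\co)$. By the K\"unneth formula,
$z_m=x_m\ten y_m$ is a class in $HH_0(P_m\times_\F A_m)$ with
$u^mz_m\neq 0$. Let $X$ be the sum of the $P_m\times_\F A_m$. No power of $u$
annihilates the element $(z_m)$ of
$HH_0(X)=\prod_m HH_0(P_m\times_\F A_m)$. So $\tau$ is not invertible by
Theorem \ref{main} b).

Suppose that $k$ has characteristic $p>0$. Since $da\neq 0$, the algebra
$k'=k[\alpha]/(\alpha^p-a)$ is a field, and $\Om_{k'}$ has the basis
$d\alpha,da_2,\ldots,da_n$. The fiber of $u$ on $HH(k'/k)$ is
$HH(k'/\F)\ten_{\La'}k$, where $\La'=\La_2\ten_k\ldots\ten_k\La_n$. As
$\Om^*_{k'}$ is free over $H_*\La'$, this fiber has homology
$k'\oplus k'd\alpha$, concentrated in degrees $0$ and $1$. So
$u:HH_{i+2}(k'/k)\ra HH_i(k'/k)$ is surjective for $i\geq 1$. Since
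$HH_1(k'/k)=k'd\alpha\neq 0$, we can take $P_m=\spec k'$ and $e_m=2m+1$.

Suppose that $k$ has characteristic $0$, and put $k_1=\Q(a_2,\ldots,a_n)$.
For a smooth $k$-algebra $A$, the Hochschild--Kostant--Rosenberg map
$HH(A/\Q)\ra\Om^*_{A/\Q}$ is a natural quasi-isomorphism of commutative
differential graded algebras, and $\Om^*_{A/\Q}$ is flat over $\Om_k^*$. So on
a smooth $k$-scheme $P$, the triangle defining $u$ is the sum of shifts of
the exact sequences
\[
0\ra\Om^{j-1}_{P/k}\xrightarrow{da\wedge}\Om^j_{P/k_1}\ra\Om^j_{P/k}\ra 0 .
\]
Thus, up to sign, $u:H^q(P,\Om^j_{P/k})\ra H^{q+1}(P,\Om^{j-1}_{P/k})$ is the
contraction with the Kodaira--Spencer class of $P$ in the direction
$\partial/\partial a$ (cf.\ \cite[\S 1]{Katz}). Let $E$ be the elliptic curve
$y^2=x(x-1)(x-a)$. Its $j$-invariant is transcendental over $k_1$, so its
Kodaira--Spencer class is non-zero. Hence $u$ takes a generator $\omega$ of
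$H^0(E,\Om^1_{E/k})$ to a generator $\eta$ of $H^1(E,\co)$. The
Kodaira--Spencer class of $E^m$ is the sum of those of the factors. Therefore
\[
u^m(\omega\ten\ldots\ten\omega)=\pm\, m!\;\eta\ten\ldots\ten\eta\neq 0,
\]
and we can take $P_m=E^m$ and $e_m=m$.
\end{proof}

\subsection{Two schemes which are not layered.}
\label{nonlayered}

\begin{proposition} Over every field $k$, there are a quasi-compact scheme
and a separated scheme, both reduced of dimension $0$, for which
$\tau:HH_0(\per X)\ra HH_0(X)$ is not injective.
\end{proposition}

\begin{proof}
A profinite set endowed with the constant sheaf $k$ is an affine scheme. Let
$X$ be a space covered by two open subsets $U$ and $U'$, each a topological
sum of profinite sets, such that $U\cap U'$ is discrete. With the constant
sheaf $k$, it is a scheme all of whose local rings equal $k$. So
$HH_0(X)=H^0(X,k)$, and $\tau$ takes the class of a vector bundle to its
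rank.

Fix a prime $\ell$ which is invertible in $k$. Suppose that
$f:U\cap U'\ra\Z/\ell$ is a function which is not of the form $g-g'$ with $g$
locally constant on $U$ and $g'$ locally constant on $U'$. Glue the trivial
bundles with fiber $k[\Z/\ell]$ on $U$ and $U'$ along the translation by $f$.
This gives a vector bundle $E$ with $\tau([E]-\ell[\co_X])=0$. We claim that
$[E]\neq\ell[\co_X]$ in $HH_0(\per X)$.

The functor $\per$ takes filtered colimits of rings to colimits, and products
of categories distribute over filtered colimits. So $\per U$ is the filtered
colimit of the categories $(\per k)^{\cp}$, where $\cp$ runs through the
partitions of $U$ into quasi-compact open subsets. The same holds for $U'$.
Hence $\per X$ is the filtered colimit of the categories
\[
\cd=(\per k)^{\cp}\times_{(\per k)^{U\cap U'}}(\per k)^{\cp'},
\]
and it suffices to prove the claim in each $HH_0(\cd)$. Now $\cd$ is the
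category of local systems of perfect complexes on the bipartite graph with
vertex set $\cp\sqcup\cp'$ and edge set $U\cap U'$. By assumption, $f$ is not
a coboundary on this graph. So there is a loop along which the alternating
sum of the values of $f$ is non-zero. The monodromy along this loop is an
automorphism $\mu$ of the fiber functor $\cd\ra\per k$ at its base point. The
fiber functor together with $\mu$ defines a linear form on $HH_0(\cd)$ which
takes the class of an object to the trace of $\mu$ on its fiber. This trace
is $1$ for $\co_X$, and it is $0$ for $E$, where $\mu$ is a non-trivial
translation. The claim follows.

Let $D^+=D\cup\{\infty\}$ denote the one-point compactification of an
infinite discrete set $D$. For the first example, glue two copies of $\N^+$
along $\N$ and take any $f$ which is not eventually constant. This scheme is
quasi-compact.

For the second, let $D$ be the set of all sequences $d:\N\ra\Z/\ell$. Let $X$
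be the union of $U=\N\times D^+$ and $U'=\N^+\times D$ in $\N^+\times D^+$.
It is open in an affine scheme, hence separated. Put $f(i,d)=d(i)$ and
suppose that $f=g-g'$. For each $i$, we have $g(i,d)=g(i,\infty)$ for all but
finitely many $d$. So all but countably many $d$ satisfy
$d=g(?,\infty)-g'(?,d)$. But $g'(?,d)$ is eventually constant, and there are
only countably many such sequences. This contradicts the uncountability of
$D$.
\end{proof}

\subsection{Proof of parts a) and b).}
\label{prooffinite}
If $\Om_k=0$, then $\La=k$ and $\Phi(k)=\Phi(\La)=0$. This proves a).

For b), note that the colimit of the sequence of $\La$-modules
\[
k\xrightarrow{u_i}k[2]\xrightarrow{u_i}k[4]\ra\ldots
\]
vanishes. Hence $u_i$ is locally nilpotent on the homology of $H\ten_\La k$
for every $\La$-module $H$. In particular, this holds for the source of
$\tau_Z$. So the condition is necessary.

Conversely, if the condition holds, the $u_i$ are locally nilpotent on
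$H_*\Phi(k)$ by the long exact sequence. For $0\leq j\leq n$, consider the
$\La$-module
\[
N_j=\La_1\ten_k\ldots\ten_k\La_j\ten_k k\ten_k\ldots\ten_k k .
\]
It carries the operators $u_i$ for $i>j$, and these are compatible with the
triangle
\[
N_j\ra N_{j-1}\xrightarrow{u_j}N_{j-1}[2].
\]
By induction on $j$, the $u_i$ with $i>j$ are locally nilpotent on
$H_*\Phi(N_j)$. If $\Phi(N_j)=0$, then $u_j$ is both invertible and locally
nilpotent on $H_*\Phi(N_{j-1})$, so that $\Phi(N_{j-1})=0$. Starting from
$\Phi(N_n)=\Phi(\La)=0$, we arrive at $\Phi(k)=0$.

Finally, if $X$ has finite dimension, then $HH^Z_*(X)$ is bounded below by
Lemma \ref{vanishing}. Since the $u_i$ have degree $-2$, they are locally
nilpotent.

\subsection{Proof of part c).}
\label{proofinfinite}
Suppose that $\Om_k$ has infinite dimension.

\begin{lemma} Let $(H_i)$ be a family of $c$-connective $\La$-modules and put
$M_i=H_i\ten_\La k$. Suppose that there is a degree in which infinitely many
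$M_i$ have non-zero homology. Then $(\prod H_i)\ten_\La k\ra\prod M_i$ is not
invertible.
\end{lemma}

\begin{proof}
Let $\Psi(N)$ be the cone of
$(\prod H_i)\ten_\La N\ra\prod(H_i\ten_\La N)$. If $N$ is $j$-connective,
then $\Psi(N)$ is $(c+j)$-connective. Suppose that $\Psi(k)=0$. Then
$\Psi(\Om_k)$ is the cone of
\[
(\prod M_i)\ten_k\Om_k\ra\prod(M_i\ten_k\Om_k).
\]
This map is not surjective in homology, since each element of its image
involves only a finite-dimensional subspace of $\Om_k$. So $\Psi(\Om_k)$ is
non-zero. Let $b$ be the lowest degree in which it has homology.

Let $\La_{\geq j}$ be the $j$-connective cover of $\La$. For $j\geq 1$, the
cone of $\La_{\geq j+1}\ra\La_{\geq j}$ is $\Om^j_k[j]$, and $\Om_k^j$ is
isomorphic to $\Om_k$ as a vector space. So its image under $\Psi$ is
$(b+j)$-connective. For large $j$, the complex $\Psi(\La_{\geq j})$ is
$(b+2)$-connective. By descending induction, so is $\Psi(\La_{\geq 2})$. On
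the other hand, $\Psi(\La_{\geq 1})=0$, because $\Psi(\La)=\Psi(k)=0$. Hence
$\Psi(\La_{\geq 2})$ is isomorphic to $\Psi(\Om_k)$, which has homology in
degree $b$. This is a contradiction.
\end{proof}

If $X$ is quasi-compact, it satisfies agreement by \ref{tracelimit}. Assume
that it is not quasi-compact.

First let $X$ be locally noetherian of finite dimension $d$. Each point
specializes to a closed point, so no quasi-compact open subset contains all
closed points. Hence infinitely many pieces contain a closed point. Choose
one in each of them, and let $Z$ be the set of the chosen points. It is
locally finite (\ref{layered}), hence closed. Put
$H_x=HH(\per(X\on\{x\})/\F)$. Then $H_V$ is the finite product of the $H_x$
with $x\in Z\cap V$. So by \ref{change}, $\tau_Z$ is the map of the lemma for
the family $(H_x)_{x\in Z}$. The $H_x$ are $(-d-3)$-connective by
\ref{vanishing} and \ref{tracelimit}, applied over $\F$. The sheaf $\co_X$ is
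a direct factor of its Hochschild complex, so $M_x$ has the local cohomology
$\RG_{\{x\}}(X,\co_X)$ as a direct factor. By Grothendieck's non-vanishing
theorem, $M_x$ has homology in the degree $-\dim\co_{X,x}$, which lies between
$-d$ and $0$. So the lemma applies and $\tau_Z$ is not invertible.

Now let $X$ be locally of finite type. If it has finitely many irreducible
components, it is of finite dimension and we are done. Otherwise, since its
components form a locally finite family, $X$ contains an open subscheme $U$
which is an infinite sum of non-empty affine schemes $\spec A_i$. By the
lemma, applied to the $HH(A_i/\F)$, the trace of $U$ is not invertible. By
Theorem \ref{flabby} a), the functor $\per X\ra\per U$ is a Karoubi
localization. So the maps (\ref{comparison}) for $\per(X\on X\setminus U)$,
$\per X$ and $\per U$ form a morphism of triangles. Hence
$\tau_{X\setminus U}$ and $\tau_X$ cannot both be invertible.

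\subsection{Proof of the corollary.}
\label{proofcorollary}
By part b) of the theorem, $HC_*(\per X)$ is the cyclic homology of the mixed
complex $\RG(X,M(\co_X))$. Write $CC(M)$ for the cyclic complex of a mixed
complex $M$, and let $C$ be the cone of the canonical map
\[
CC(\RG(X,M(\co_X)))\ra\RG(X,CC(M(\co_X))).
\]
The target computes $HC_*(X)$. Connes' triangle $M\ra CC(M)\ra CC(M)[2]$
shows that $C$ is isomorphic to $C[2]$. By Lemma \ref{vanishing}, $C$ is
bounded below. Hence $C=0$.

\begin{remark}
In infinite dimension, Keller's mixed cyclic homology cannot be replaced with
Loday's, even for $k=\Q$. Let $X$ be a sum of abelian varieties $A_m$ of
dimension $2m$. By Hodge theory, the $m$th power of the periodicity operator
maps $HC_0(A_m)$ onto $HC_{-2m}(A_m)\neq 0$. So this operator is not locally
nilpotent on $HC_*(X)=\prod HC_*(A_m)$, whereas it is locally nilpotent on the
cyclic homology of any mixed complex.
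\end{remark}

\appendix

\section{On Karoubi localizations}

We collect the stability properties of Karoubi localizations used in
sections 2 and 3. None of them is new.

\subsection{A lifting criterion.}
\label{lifting}
Let $q:\cb\ra\cd$ be an exact functor between stable categories. A {\em lift}
of a morphism $f:qb\ra d$ is a morphism $g:b\ra b'$ together with an
isomorphism $qb'\iso d$ which carries $qg$ to $f$.

\begin{lemma} The functor $q$ is a Karoubi localization if and only if each
$f:qb\ra d$ with $[d]=[qb]$ in $K_0(\cd)$ has a lift. In this case, the lift
can be chosen with $[b']=[b]$ in $K_0(\cb)$.
\end{lemma}

\begin{proof}
Let $q$ be a Karoubi localization. By Thomason's theorem
\cite[2.1]{Thomason97}, an object of $\cd$ lies in the essential image of $q$
as soon as its class lies in the image of $K_0(\cb)$. So $d$ is in the image,
and the calculus of fractions gives a lift $b\ra b''$. The sequence
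$K_0(\ker q)\ra K_0(\cb)\ra K_0(\cd)$ is exact, so $[b]-[b'']$ is the class
of an object $a$ of $\ker q$. Take $b'=b''\oplus a$.

Conversely, suppose that lifts exist. Lifting $0\ra d\oplus d[1]$, we see
that each $d$ is a direct factor of an object in the image. Given
$f:qb_1\ra qb_2$, lift the morphism
\[
(f,0,1): q(b_1\oplus b_1[1]\oplus b_2)\ra qb_2 .
\]
We obtain a fraction $b_1\ra b'\leftarrow b_2$ representing $f$. So
$\bar q:\cb/\ker q\ra\cd$ is full on homotopy categories. It also detects
isomorphisms. Suppose that $\bar q(v)=0$ for $v:x\ra y$, and let $w$ be the
map from $y$ to the cone of $v$. Then $\bar q(w)$ has a retraction. By the
two properties just noted, so does $w$. Hence $v=0$, and $\bar q$ is fully
faithful.
\end{proof}

The criterion shows that products and base changes of Karoubi localizations
are Karoubi localizations. A base change of $q$ has the same kernel as $q$.
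So a localizing invariant preserves each cartesian square obtained by base
change from a Karoubi localization.

\subsection{Ko's theorem.}
\label{towers}
The following theorem and its proof are due to Ko. We reproduce the short
argument.

\begin{theorem} {\em \cite[Thm.~A]{Ko}} Let
$\cd_0\leftarrow\cd_1\leftarrow\ldots$ be a tower of Karoubi localizations
with limit $\cd$. Then each $\cd\ra\cd_n$ is a Karoubi localization and
$K(\cd)\iso\lii K(\cd_n)$.
\end{theorem}

\begin{proof}
Let $b=(b_j)$ be an object of $\cd$ and $f:b_n\ra d$ a morphism with
$[d]=[b_n]$. By Lemma \ref{lifting}, we can lift $f$ successively to
morphisms $b_j\ra b'_j$ with $[b'_j]=[b_j]$, for $j>n$. Together, they form a
lift to $\cd$. This proves the first assertion.

Let $\ck_n$ be the kernel of $\cd\ra\cd_n$. We have to show that
$\lii K(\ck_n)=0$. By \cite[Thm.~1.3]{KW}, this limit is the fiber of
$1-K(s)$ on $K(\prod\ck_n)$, where $s(x)_n=x_{n+1}$. For $x\in\prod\ck_n$,
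the sum $t(x)_n=\bigoplus_{j\geq n}x_j$ exists in $\cd$ and lies in $\ck_n$,
because only finitely many of its terms have a non-zero image in any given
$\cd_m$. This defines an exact endofunctor $t$ with
$t\cong 1\oplus st\cong 1\oplus ts$. So $K(t)$ is inverse to $1-K(s)$.
\end{proof}

\section{Stable $K$-theory of categories}

\subsection{The Dundas--McCarthy theorem.}
\label{stablek}
Let $\ca$ be a small category enriched in spectra, $N$ a bimodule over it and
$\ca\oplus N$ the trivial extension. Write $\tK(\ca\oplus N)$ for the fiber
of $K(\per(\ca\oplus N))\ra K(\per\ca)$. The spectrum $THH(\ca\oplus N)$ is
graded by the number of factors $N$, and its part of weight $1$ is
$\T_+\ten THH(\ca,N)$. The trace $K\ra THH^{h\T}$, followed by the projection
onto this part, yields a map
\[
\theta:\lid_m\Om^m\tK(\ca\oplus\Sigma^mN)\ra\Sigma\,THH(\ca,N).
\]
For a stable category $\cd$ and $N=\cd$, this is the map of
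\ref{weights} (2).

\begin{theorem} The map $\theta$ is invertible for each stable category $\cd$
and each bimodule $N$.
\end{theorem}

That the two sides are isomorphic is due in this generality to
Harpaz--Nikolaus--Saunier and to Ramzi; see \cite{HNS}. We need the statement
for this particular map, and so we deduce it from the classical case.

\begin{proof}
Suppose first that $\ca$ is a connective ring spectrum and that $N$ is
connective. Then the assertion is the theorem of Dundas--McCarthy \cite{DM}
in its form involving the trace: by \cite{DGM}, one may replace $K$ with
$TC$, and by Hesselholt's theorem \cite{Hesselholt}, the projection onto
weight $1$ identifies stable $TC$ with $\Sigma\,THH(\ca,N)$ (see also
\cite[\S 4]{Raskin}). Both sides of $\theta$ are Morita invariant and commute
with shifts of $N$ and with filtered colimits of pairs $(\ca,N)$. Now $\ca$
is the union of its finite full subcategories, and if its mapping spectra are
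connective, $N$ is the colimit of its $(-j)$-connective covers. So $\theta$
is invertible for all $\ca$ with connective mapping spectra and all $N$.

Given $\cd$, let $\ca$ have the same objects and the connective covers of its
mapping spectra. The $\ca$-modules are the additive functors from
$\cd^{op}$ to spectra. Among these, $\Ind\cd$ consists of the exact functors,
i.e.\ those which commute with $\Om$ \cite[1.4.2.13]{HA}. So it is the right
orthogonal of the shifts of the cones of the maps
$\Sigma\ca(?,x)\ra\ca(?,\Sigma x)$. These cones are compact. By Neeman's
localization theorem \cite[2.1]{Neeman92}, the functor $q$ from
$\cp=\per\ca$ to $\cd$ is therefore a Karoubi localization. Put
$N'=N(q?,q?)$. By the first step and Morita invariance, $\theta$ is
invertible for $(\cp,N')$.

The bimodule $N'$ vanishes if one of its arguments lies in $\ck=\ker q$. So
the mapping spectra between objects of $\ck$ and objects of $\cp$ are the
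same in $\cp$ as in $\cp\oplus N'$. For $x,y\in\cp$, the mapping spectrum in
$\per(\cp\oplus N')/\ck$ is thus
\[
\lid_{y\ra y'}\big(\cp(x,y')\oplus N(qx,qy')\big)=\cd(qx,qy)\oplus N(qx,qy),
\]
where $y\ra y'$ runs through the morphisms of $\cp$ with cone in $\ck$. Hence
$\per(\cp\oplus N')\ra\per(\cd\oplus N)$ is a Karoubi localization with the
same kernel as $q$. It follows that $(\cp,N')\ra(\cd,N)$ induces isomorphisms
in relative $K$-theory and in relative $THH$, the latter compatible with the
weights. The same holds for all shifts of $N$. So $\theta$ is invertible for
$(\cd,N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, {\em Topological Hochschild
homology and integral $p$-adic Hodge theory}, Publ. Math. I.H.E.S. 129
(2019), 199--310.

\bibitem{BGT} A.~J.~Blumberg, D.~Gepner, G.~Tabuada, {\em A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013),
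733--838.

\bibitem{BM} A.~J.~Blumberg, M.~A.~Mandell, {\em Localization theorems in
topological Hochschild homology and topological cyclic homology}, Geom.
Topol. 16 (2012), 1053--1120.

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, J.~Noel, {\em Descent in
algebraic $K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc.
22 (2020), 1149--1200.

\bibitem{Cordova} A.~C\'ordova Fedeli, {\em Topological Hochschild homology
of adic rings}, Ph.D. thesis, University of Copenhagen, 2023.

\bibitem{DGM} B.~I.~Dundas, T.~G.~Goodwillie, R.~McCarthy, {\em The local
structure of algebraic $K$-theory}, Algebra and Applications 18, Springer,
2013.

\bibitem{DM} B.~I.~Dundas, R.~McCarthy, {\em Stable $K$-theory and
topological Hochschild homology}, Ann. of Math. 140 (1994), 685--701;
erratum, 142 (1995), 425--426.

\bibitem{Efimov} A.~I.~Efimov, {\em Localizing invariants of inverse limits},
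Preprint, arXiv:2502.04123.

\bibitem{HNS} Y.~Harpaz, T.~Nikolaus, V.~Saunier, {\em Trace methods for
stable categories I: The linear approximation of algebraic $K$-theory},
Preprint, arXiv:2411.04743.

\bibitem{Hesselholt} L.~Hesselholt, {\em Stable topological cyclic homology
is topological Hochschild homology}, Ast\'erisque 226 (1994), 175--192.

\bibitem{HM} L.~Hesselholt, I.~Madsen, {\em On the $K$-theory of finite
algebras over Witt vectors of perfect fields}, Topology 36 (1997), 29--101.

\bibitem{KW} D.~Kasprowski, C.~Winges, {\em Algebraic $K$-theory of stable
$\infty$-categories via binary complexes}, J. Topol. 12 (2019), 442--462.

\bibitem{Katz} N.~M.~Katz, {\em Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem{Keller98} B.~Keller, {\em On the cyclic homology of ringed spaces
and schemes}, Doc. Math. 3 (1998), 231--259.

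\bibitem{Keller99} B.~Keller, {\em On the cyclic homology of exact
categories}, J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem{Ko} S.~Ko, {\em $K$-theory of chromatic towers and Waldhausen's
chromatic convergence conjecture}, Preprint, arXiv:2612.35393.

\bibitem{LM} A.~Lindenstrauss, R.~McCarthy, {\em On the Taylor tower of
relative $K$-theory}, Geom. Topol. 16 (2012), 685--750.

\bibitem{Loday} J.-L.~Loday, {\em Cyclic homology}, Grundlehren 301,
Springer, 1992.

\bibitem{HA} J.~Lurie, {\em Higher algebra}, 2017.

\bibitem{Neeman92} A.~Neeman, {\em The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup. 25
(1992), 547--566.

\bibitem{NS} T.~Nikolaus, P.~Scholze, {\em On topological cyclic homology},
Acta Math. 221 (2018), 203--409.

\bibitem{Raskin} S.~Raskin, {\em On the Dundas--Goodwillie--McCarthy
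theorem}, Preprint, arXiv:1807.06709.

\bibitem{Rouquier} R.~Rouquier, {\em Dimensions of triangulated categories},
J. $K$-Theory 1 (2008), 193--256.

\bibitem{Scheiderer} C.~Scheiderer, {\em Quasi-augmented simplicial spaces,
with an application to cohomological dimension}, J. Pure Appl. Algebra 81
(1992), 293--311.

\bibitem{Spaltenstein} N.~Spaltenstein, {\em Resolutions of unbounded
complexes}, Compositio Math. 65 (1988), 121--154.

\bibitem{Speirs} M.~Speirs, {\em On the $K$-theory of coordinate axes in
affine space}, arXiv:1901.08550.

\bibitem{Thomason97} R.~W.~Thomason, {\em The classification of triangulated
subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem{TT} R.~W.~Thomason, T.~Trobaugh, {\em Higher algebraic $K$-theory of
schemes and of derived categories}, in {\em The Grothendieck Festschrift},
III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}
\end{document}
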